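\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}{Corollary}
\renewcommand{\thecorollaryx}{\Alph{corollaryx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{\textbf{Asymptotic KAM tori for slowly decaying time-dependent Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
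\maketitle

\begin{abstract}
In 2022, D. Scarcella proved that a quasiperiodic Lagrangian torus survives, as an asymptotic KAM torus, every Hamiltonian perturbation $a(q,t)+b(q,t)\cdot p$ with $\partial_qa=O(t^{-l-1})$, $b=O(t^{-l})$ and $l>1$. We prove that $l>1/2$ suffices for almost every frequency, provided that the average of $b$ has a convergent time integral. We also bound the Hausdorff dimension of the exceptional set. Neither smallness nor differentiability in time is required.

We determine the exact decay thresholds. In particular, if $h(p)$ is non-degenerate and $\int t^2|f^t|^2_{C^r}\,dt<\infty$ for a bounded perturbation $f$ and $r$ large, then almost every torus of $h$ survives in $h+f$, and almost every orbit is asymptotically quasiperiodic. For every monotone rate violating this condition, there is a perturbation of $|p|^2/2$ which destroys all the tori.
\end{abstract}

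\section{Introduction}

Classical KAM theory is concerned with invariant tori of nearly integrable systems. If the perturbation depends aperiodically on time and fades away, invariant tori are in general lost, and one looks instead for orbits that approach the unperturbed quasiperiodic motions as $t\to+\infty$. This paper asks how slowly the perturbation may decay.

Let $\T^n=\R^n/\Z^n$, let $B\subset\R^n$ be a ball centred at $0$, and put $J_T=[T,+\infty)$. We study Hamiltonians on $\T^n\times B\times J_1$ of the form
\begin{equation}\label{H}
H=\omega\cdot p+a(q,t)+b(q,t)\cdot p+R(q,p,t),\qquad R|_{p=0}=0,\quad \partial_pR|_{p=0}=0 .
\end{equation}
If $a$ and $b$ vanish, the torus $p=0$ is invariant and carries the linear flow of frequency $\omega$. We write $g^t=g(\cdot,t)$ and denote the $C^\sigma$ norm by $|\cdot|_\sigma$. The following notion is due to Canadell and de la Llave \cite{CdlL15}, and its name to Scarcella \cite{Sca22}.

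\begin{definition}\label{def}
A $C^\sigma$-asymptotic KAM torus of frequency $\omega$ is a family of $C^\sigma$ embeddings $\varphi^t=(\id+u^t,v^t):\T^n\to\T^n\times B$, defined for $t$ in some $J_T$, such that $|u^t|_\sigma+|v^t|_\sigma\to0$ as $t\to+\infty$ and $t\mapsto\varphi^t(\theta+\omega t)$ is an orbit of $H$ for every $\theta\in\T^n$.
\end{definition}

For $\sigma\ge1$, the last condition is equivalent to the invariance equation $X_H(\varphi,t)=\partial_q\varphi\,\omega+\partial_t\varphi$, see \cite[Section 3]{Sca22}. The orbits on such a torus are of the following type.

\begin{definition}
An orbit $(q(t),p(t))$ is asymptotically quasiperiodic if, for some $\omega\in\R^n$, both $q(t)-\omega t$ and $p(t)$ converge as $t\to+\infty$.
\end{definition}

Fortunati and Wiggins \cite{FW14} constructed asymptotic KAM tori for small, exponentially decaying perturbations and Diophantine frequencies. Canadell and de la Llave \cite{CdlL15} removed the arithmetic condition. Scarcella \cite{Sca22} removed the smallness and allowed polynomial decay. His main theorem gives a $C^\sigma$ torus, $\sigma\ge1$, when $\partial_p^2R$ is bounded in $C^{\sigma+2}$, $|\partial_qa^t|_{\sigma+1}\le\ba(t)$ and $|b^t|_{\sigma+2}\le\bb(t)$. Here $\ba,\bb$ are decreasing and integrable and, for large $t$,
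\begin{equation}\label{Sca}
\bar\ba\le\Lambda\bb,\qquad \bar\ba\,\bb\le\Lambda\,\ba\,\bar\bb,\qquad\text{where }\ \bar{\mathbf u}(t)=\int_t^\infty\mathbf u(\tau)\,d\tau .
\end{equation}
The model case is
\begin{equation}\label{model}
\ba(t)=t^{-l-1},\qquad \bb(t)=t^{-l},
\end{equation}
with $l>1$. Later works deal with biasymptotic orbits \cite{Sca24} and lower dimensional tori \cite{ST26a,ST26b}. To our knowledge, none of them goes below $l>1$.

For a prescribed frequency this range cannot be enlarged, because the perturbation may stay in resonance with the torus forever. Our main result, Theorem \ref{B}, shows that it cannot do so for many frequencies at once: for almost every $\omega$, the correct range is $l>1/2$. The thresholds that we obtain for monotone rates are
\[
\begin{array}{l|c|c}
 & \text{condition on }\ba & \text{condition on }\bb\\ \hline
\text{every frequency} & \int t\,\ba\,dt<\infty & \int\bb\,dt<\infty\\[2pt]
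\text{almost every frequency} & \int t^2\ba^2\,dt<\infty & \int\bb^2\log t\,dt<\infty
\end{array}
\]
None of the four conditions can be weakened. In the second row the average of $b$ must have a convergent integral. We also need a coupling condition when $\ba$ and $\bb$ are both within a logarithm of their thresholds, see \eqref{sharp}. The first row is a moderate refinement of \cite{Sca22}. Its condition on $\ba$ and its proof follow the classical theory of fast-decaying forces on $\R^n$ \cite[Chapter 1]{DG97}.

The second row is inspired by the theory of one-dimensional Schr\"odinger operators with slowly decaying potentials. There, Christ and Kiselev \cite{CK98} and Remling \cite{Rem98} obtained asymptotics of solutions for almost every energy down to the exponent $1/2$, and Remling \cite{Rem00} bounded the dimension of the exceptional set. Denisov \cite{Den09} applied Carleson's theorem to the linear equation $u_t=ku_x+q(t,x)u$ for almost every $k$. We use the variational Carleson theorem of \cite{OSTTW}, a paper which also applies variation norms to the nonlinear Fourier transform. Estimating a flow through time integrals of its vector field is an idea from Young integration \cite{Dav08,CG16}, and the decomposition into a martingale and a coboundary goes back to Gordin \cite{Gor69}. Our counterexamples use quadratic phases, as Muscalu, Tao and Thiele \cite{MTT03} did to produce a logarithmic divergence. Denisov \cite{Den26} has recently proved a related divergence of phases for Dirac equations with $L^2$ potentials.

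\section{Results}

The norm $|g^t|_\sigma$ refers to all the variables of $g$ other than $t$. Whenever a hypothesis bounds $|g^t|_\sigma$, the derivatives of order at most $\sigma$ in these variables are assumed to be jointly continuous in all variables, $t$ included. No derivative in $t$ is required. The majorants $\ba,\bb,\mathbf f,\mathbf P$ are positive, measurable and locally bounded on $J_1$. The average of $g$ over $q\in\T^n$ is $\langle g\rangle$. By Proposition \ref{unique}, all the tori obtained below are Lagrangian and unique.

\subsection{Prescribed frequency}

Let $\sigma>1$ be a non-integer and let $H$ be as in \eqref{H}, with
\begin{equation}\label{HA}
|\partial_qa^t|_{\sigma}\le\ba(t),\qquad |b^t|_{\sigma+1}\le\bb(t),\qquad |\partial_p^2R^t|_{\sigma+1}\le\Upsilon. \tag{$*_A$}
\end{equation}

\begin{theoremx}\label{A}
Assume \eqref{HA} and $\int_1^\infty(t\ba+\bb)\,dt<\infty$. Then $H$ has a $C^\sigma$-asymptotic KAM torus of frequency $\omega$, and
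\[
|v^t|_\sigma\le C\bar\ba(t),\qquad |u^t|_\sigma\le C\int_t^\infty(\bar\ba+\bb)\,d\tau .
\]
If $H$ is real analytic in $(q,p)$ and \eqref{HA} holds for the supremum norm on a complex neighbourhood of width $s$, then the conclusion holds for the supremum norm on any strip of width $s'<s$.
\end{theoremx}

The first inequality in \eqref{Sca} implies $\int t\ba<\infty$. Hence Theorem \ref{A} contains both main theorems of \cite{Sca22}. It needs neither monotonicity nor the second inequality in \eqref{Sca}, and the torus is as smooth as the vector field.

\subsection{Almost every frequency}

Let $k\ge1$ be an integer, $r=k+2n+6$, and let $\Omega\subset\R^n$ be open. We consider a family $H_\omega$, $\omega\in\Omega$, of the form \eqref{H}. The functions $a,b,R$ may depend on $\omega$, which then counts as a variable in the norms. We assume that
\begin{equation}\label{HB}
\begin{cases}
|\partial_qa^t|_r\le\ba(t),\qquad |b^t|_r\le\bb(t),\qquad|\partial_p^2R^t|_r\le\Upsilon,\\[2pt]
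\int_1^t\langle b^\tau\rangle\,d\tau\ \text{ converges in $C^r(\Omega)$ as $t\to+\infty$.}
\end{cases}\tag{$*_B$}
\end{equation}
The example $(\omega+b(t))\cdot p$ shows that the convergence of this integral cannot be dropped. For $j\ge1$ put
\[
I_j=[2^j,2^{j+1}],\qquad \ba_j=\Big(\int_{I_j}t^2\ba^2\,dt\Big)^{1/2},\qquad\bb_j=\Big(\int_{I_j}\bb^2\,dt\Big)^{1/2}.
\]
Our decay condition is
\begin{equation}\label{sharp}
\sum_{j\ge1}\big(\ba_j^2+j\,\bb_j^2+j\,\ba_j\bb_j\big)<\infty. \tag{$\#$}
\end{equation}

\begin{theoremx}\label{B}
Assume \eqref{HB} and \eqref{sharp}. Then, for almost every $\omega\in\Omega$, $H_\omega$ has a $C^k$-asymptotic KAM torus of frequency $\omega$, and $\int^\infty t|v^t|_k^2\,dt<\infty$.

If moreover $\int_1^\infty t^\gamma(t^2\ba^2+\bb^2)\,dt<\infty$ for some $0<\gamma\le1$, the set of exceptional frequencies has Hausdorff dimension at most $n-\gamma$.
\end{theoremx}

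For the rates \eqref{model} with $1/2<l\le1$, the torus therefore exists for all $\omega$ outside a set of dimension at most $n+1-2l$.

The first two terms of \eqref{sharp} express the finiteness of $\int t^2\ba^2$ and of $\int\bb^2\log t$. The third is summable as soon as one of these two integrals remains finite with one more factor $\log t$. We do not know whether the third term can be omitted. It plays no role in the following two corollaries. We have not tried to optimize $r$.

\begin{corollaryx}\label{CA}
Let $P:\T^n\times J_1\to\R^n$ satisfy $|P^t|_r\le\mathbf P(t)$, where $\int_1^\infty\mathbf P^2\log t\,dt<\infty$, and assume that $\int_1^t\langle P^\tau\rangle d\tau$ converges. Then, for almost every $\omega\in\R^n$, there are diffeomorphisms $\psi^t$ of $\T^n$, converging to $\id$ in $C^k$, such that every curve $t\mapsto\psi^t(\theta+\omega t)$ solves $\dot q=\omega+P(q,t)$.
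\end{corollaryx}

\begin{proof}
Apply Theorem \ref{B} to $(\omega+P)\cdot p$ with $\ba=e^{-t}$, and put $\psi^t=\id+u^t$.
\end{proof}

The second corollary concerns a single Hamiltonian. It shows that the tori account for almost all the dynamics.

\begin{corollaryx}\label{CB}
Let $\mathcal A\subset\R^n$ be open and $H=h(p)+f(q,p,t)$ on $\T^n\times\mathcal A\times J_1$. Assume that $h\in C^{r+2}$, that $\det\partial_p^2h\ne0$ almost everywhere, and that $|f^t|_{r+2}\le\mathbf f(t)$, with $\mathbf f$ bounded and
\[
\int_1^\infty t^2\,\mathbf f(t)^2\,dt<\infty .
\]
\begin{enumerate}
\item For almost every $p_0\in\mathcal A$, $H(q,p_0+p,t)$ has a $C^k$-asymptotic KAM torus of frequency $\partial_ph(p_0)$. Every orbit whose action tends to $p_0$ lies on this torus for large $t$.
\item Almost every initial condition whose forward orbit stays in a compact subset of $\T^n\times\mathcal A$ has an asymptotically quasiperiodic orbit. If $\mathcal A=\R^n$, this holds for almost every initial condition.
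\end{enumerate}
\end{corollaryx}

For $\mathbf f=t^{-\lambda}$ the hypothesis is $\lambda>3/2$, whereas \cite{Sca22} requires $\lambda>2$.

\subsection{Optimality}

We say that $g$ is \emph{dominated} by $\mathbf u$ if $g=A_1(t)\cos2\pi q_1+A_2(t)\sin2\pi q_1$, with $A_1,A_2$ continuous and $|A_1|,|A_2|\le\mathbf u$. All the H\"older and analytic norms of $g^t$ are then $O(\mathbf u(t))$. For scalar functions $a,b$ we put
\[
H^a_\omega=\omega\cdot p+\tfrac12|p|^2+a(q,t),\qquad H^b_\omega=\omega\cdot p+b(q,t)\,p_1 .
\]

\begin{theoremx}\label{C}
Let $\ba,\bb$ be positive, continuous and non-increasing.
\begin{enumerate}
\item If $\int t\ba=\infty$, then for each $\omega$ there is $a$, dominated by $\ba$, such that $H^a_\omega$ has no $C^0$-asymptotic KAM torus of frequency $\omega$. The same holds for $b$, $\bb$ and $H^b_\omega$ if $\int\bb=\infty$.
\item If $\int t^2\ba^2=\infty$, then there is one smooth $a$, dominated by $\ba$, such that for no $\omega\in\R^n$ does $H^a_\omega$ have a $C^0$-asymptotic KAM torus of frequency $\omega$. The same holds for $b$, $\bb$ and $H^b_\omega$ if $\int\bb^2\log t=\infty$.
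\end{enumerate}
\end{theoremx}

Up to a constant, $H^a_\omega$ is $\frac12|p|^2+a$ centred at $p=\omega$. Thus the decay conditions of Theorem \ref{A} and of both corollaries are optimal among monotone majorants.

\section{Asymptotic KAM tori}

We shall work in the moving frame $x=q-\omega t$, $y=p$. For a function $g$, let $\check g$ be the result of the substitution $q=x+\omega t$. In this frame the Hamiltonian \eqref{H} becomes
\begin{equation}\label{K}
\mathcal K=\alpha(x,t)+\beta(x,t)\cdot y+\check R(x,y,t),\qquad\alpha=\check a,\quad\beta=\check b .
\end{equation}
Translations preserve our norms. So the asymptotic KAM tori of $H$ with frequency $\omega$ correspond to those of $\mathcal K$ with frequency $0$.

Uniqueness among tori with a given rate of convergence is proved in \cite{ST26a}. For tori of dimension $n$, no rate is needed.

\begin{proposition}\label{unique}
Assume that the derivatives of $H$ in $(q,p)$ up to order two are continuous, and let $\varphi^t$ be a $C^1$-asymptotic KAM torus. For large $t$, its image is a Lagrangian graph $p=\Gamma(q,t)$, with $|\Gamma^t|_1\le C|v^t|_1$ and
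\begin{equation}\label{graph}
\partial_t\Gamma+\partial_q\Gamma\,\partial_pH(q,\Gamma,t)+\partial_qH(q,\Gamma,t)=0 .
\end{equation}
Two such tori with the same frequency coincide for large $t$.
\end{proposition}

\begin{proof}
Put $\Gamma^t=v^t\circ(\id+u^t)^{-1}$. The flow is $C^1$, so $\Gamma$ is $C^1$ in $(q,t)$, and invariance gives \eqref{graph}. The pull-back of the symplectic form by $\theta\mapsto\varphi^t(\theta+\omega t)$ is independent of $t$ and tends to zero, so it vanishes, as in \cite{CdlL15,Sca22}. Thus $\partial_q\Gamma$ is symmetric, and \eqref{graph} reads $\partial_t\Gamma=-\partial_q[H(q,\Gamma,t)]$. Hence $\langle\Gamma^t\rangle$ is constant, and therefore zero. It follows that $\Gamma=\partial_qW$ for a solution $W$ of $\partial_tW+H(q,\partial_qW,t)=0$.

Given two tori, $W_1-W_2$ is constant along the flow of the vector field
\[
\int_0^1\partial_pH\big(q,\lambda\Gamma_1+(1-\lambda)\Gamma_2,t\big)\,d\lambda
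\]
on $\T^n$. Its oscillation on $\T^n$ is then independent of $t$, while its gradient tends to zero. So $\Gamma_1=\Gamma_2$. The orbit $\varphi_1^t(\theta+\omega t)$ is thus of the form $\varphi_2^t(\theta'+\omega t)$, and letting $t\to+\infty$ gives $\theta'=\theta$.
\end{proof}

\section{Proof of Theorem \ref{A}}

By Taylor's formula, $\partial_y\check R=M_1y$ and $\partial_x\check R=M_2[y,y]$, with $|M_1^t|_\sigma+|M_2^t|_\sigma\le C\Upsilon$. We look for a fixed point of the map $(u,v)\mapsto(\hat u,\hat v)$ given by
\begin{align*}
\hat u(\theta,t)&=-\int_t^\infty\big(\beta+M_1v\big)\,d\tau,\\
\hat v(\theta,t)&=\int_t^\infty\big(\partial_x\alpha+(\partial_x\beta)^\top v+M_2[v,v]\big)\,d\tau,
\end{align*}
where the coefficients are evaluated at $(\theta+u(\theta,\tau),v(\theta,\tau),\tau)$.

Put $\bw(t)=\int_t^\infty(\bar\ba+\bb)$. By Fubini's theorem, $\bw$ is finite and tends to zero. Since $\bar\ba$ decreases,
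\begin{equation}\label{weights}
\int_t^\infty(\bb+\bar\ba)\,\bar\ba\,d\tau\le\bar\ba(t)\,\bw(t).
\end{equation}
By the estimates in Appendix \ref{app}, there is $C_0\ge1$ such that, as long as $|u^\tau|_\sigma$ and $|v^\tau|_\sigma$ are small,
\[
|\hat u^t|_\sigma\le C_0\int_t^\infty(\bb+|v^\tau|_\sigma)\,d\tau,\qquad
|\hat v^t|_\sigma\le C_0\int_t^\infty(\ba+\bb|v^\tau|_\sigma+|v^\tau|_\sigma^2)\,d\tau .
\]
Let $\mathcal X$ be the set of continuous pairs $(u,v)$ on $\T^n\times J_T$ with $|u^t|_\sigma\le2C_0^2\bw(t)$ and $|v^t|_\sigma\le2C_0\bar\ba(t)$. For $T$ large and $(u,v)\in\mathcal X$, \eqref{weights} gives
\[
|\hat u^t|_\sigma\le2C_0^2\bw(t),\qquad|\hat v^t|_\sigma\le C_0\big(1+4C_0^2\bw(T)\big)\bar\ba(t)\le2C_0\bar\ba(t).
\]
So the map preserves $\mathcal X$.

For two elements of $\mathcal X$, put $\delta_u=\sup|u_1-u_2|$ and $\delta_v=\sup(|v_1-v_2|/\bar\ba)$. The coefficients are Lipschitz because $\sigma>1$. Hence
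\begin{align*}
|\hat u_1^t-\hat u_2^t|_0&\le C\int_t^\infty\big((\bb+\bar\ba)\delta_u+\bar\ba\,\delta_v\big)\,d\tau\le C\bw(T)(\delta_u+\delta_v),\\
|\hat v_1^t-\hat v_2^t|_0&\le C\int_t^\infty\big(\ba\,\delta_u+(\bb+\bar\ba)\bar\ba\,(\delta_u+\delta_v)\big)\,d\tau\le C\bar\ba(t)\big(\delta_u+\bw(T)\delta_v\big).
\end{align*}
For the distance $\delta_u+\bw(T)^{1/2}\delta_v$, the Lipschitz constant is at most $C\bw(T)^{1/2}$, which is less than $1$ for $T$ large. The space $\mathcal X$ is complete, because closed balls of $C^\sigma$ are closed under uniform convergence when $\sigma$ is not an integer. For the fixed point, each curve $t\mapsto(\theta+u,v)$ is an orbit of \eqref{K}. This is the required torus.

In the analytic case we take $u^t,v^t$ real analytic on the strip of width $s'$, with the supremum norm. For $T$ large they are smaller than $(s-s')/2$. Cauchy's estimates then bound the coefficients and their first derivatives at the points where they are evaluated, and all the inequalities above remain valid. \qed

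\section{Proof of Theorem \ref{B}}

\subsection{Outline of the Proof of Theorem \ref{B}}

In the moving frame, the time integral of the Fourier mode $\nu\in\Z^n$ of the perturbation is a Fourier transform in $t$, evaluated at $\nu\cdot\omega$. On average over $\omega$, it is controlled by an $L^2$ norm in time instead of an $L^1$ norm.

We use this gain to reduce the problem to Theorem \ref{A}. First we solve $\partial_tS+\beta\cdot\partial_xS+\alpha=0$ and translate $y$ by $\partial_xS$. This replaces $\alpha$ by a term quadratic in $S$. The terms linear in $y$ then define a vector field $V$ on $\T^n$, whose norm need not be integrable in time. We prove that its flow converges nonetheless. Up to a coboundary and summable errors, its displacements over the intervals $I_j$ are martingale differences in the variable $\omega$. Conjugating by this flow removes the linear terms, and Theorem \ref{A} applies.

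\subsection{Preliminary Settings}

We may assume that
\[
\langle a\rangle=0,\qquad\langle b\rangle=0,\qquad|a^t|_r\le C\ba(t).
\]
Indeed, $\langle a\rangle$ does not affect the equations, and $\langle b\rangle$ is removed by the translation $q=q'-\int_t^\infty\langle b^\tau\rangle d\tau$. This translation tends to the identity and, by \eqref{HB}, changes the bounds only by constant factors.

It suffices to consider $\omega$ in a closed cube $Q\subset\Omega$. We denote by $\E$ the average over $\omega\in Q$, and put $m=k+3$. Constants $C$ may depend on $n,k,Q,B,\Upsilon$, but never on $j$ or $t$. Norms of functions in the moving frame are taken with $\omega$ fixed.

Let $t\mapsto V^t\in C^\ell(\T^n)$ be continuous. For a compact interval $K$, we write $V_K=\int_KV^t\,dt$ and
\[
\Var_{K,\ell}(V)=\sup\Big(\sum_i|V_{K_i}|_\ell^3\Big)^{1/3},
\]
where the supremum is over finite families of non-overlapping intervals $K_i\subset K$. Let $\mathcal D_j$ be the family of dyadic subintervals of $I_j$ of lengths $1,2,\dots,2^j$. We introduce the norm
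\begin{equation}\label{N}
N_{j,\ell}(V)^2=\int_{I_j}|V^t|_\ell^2\,dt+\sum_{K\in\mathcal D_j}|V_K|_\ell^2+j\,\Var_{I_j,\ell}(V)^2 .
\end{equation}

\begin{lemma}\label{average}
Let $g(q,\omega,t)$ satisfy $\langle g\rangle=0$, and put $[g]_K^2=\int_K|g^t|_{\ell+n+1}^2\,dt$. Then
\begin{equation}\label{av1}
\E|\check g_K|_\ell^2\le C[g]_K^2,\qquad \E N_{j,\ell}(\check g)^2\le Cj\,[g]_{I_j}^2 ,
\end{equation}
with $C$ independent of $K$. If $0<\delta<1$ and $\mu$ is a measure on $Q$ giving mass at most $\varrho^{n-\delta}$ to every ball of radius $\varrho$, then
\begin{equation}\label{av2}
\int N_{j,\ell}(\check g)^2\,d\mu\le Cj^32^{j\delta}[g]_{I_j}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\omega$, we apply Sobolev's inequality on the $2n$-dimensional domain $\T^n\times Q$ to $(x,\xi)\mapsto\int_Kg(x+\omega t,\xi,t)\,dt$, and evaluate at $\xi=\omega$. With Parseval's identity, this gives
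\begin{equation}\label{sob}
|\check g_K|_\ell^2\le C\sum_{|\zeta|\le\ell+n+1}\ \sum_{\nu\ne0}\int_Q\Big|\int_Kg_{\zeta,\nu}(\xi,t)\,e^{2\pi i(\nu\cdot\omega)t}\,dt\Big|^2d\xi ,
\end{equation}
where $g_{\zeta,\nu}$ is the $\nu$-th Fourier coefficient in $q$ of $\partial^\zeta_{(q,\xi)}g$. By Minkowski's inequality with exponent $3/2$, \eqref{sob} remains true if on both sides the integral over $K$ is replaced by the corresponding $3$-variation on $K$. The image of Lebesgue measure on $Q$ under $\omega\mapsto\nu\cdot\omega$ has a density bounded uniformly in $\nu\neq0$. So Proposition \ref{carleson} and Parseval's identity give $\E\Var_{K,\ell}(\check g)^2\le C[g]_K^2$. This implies both estimates in \eqref{av1}, since $\mathcal D_j$ consists of $j+1$ partitions of $I_j$.

For \eqref{av2}, let $\mu_\nu$ be the image of $\mu$ under $\omega\mapsto\nu\cdot\omega$. A slab of width $\varrho\le1$ in $Q$ is covered by $C\varrho^{1-n}$ balls of radius $\varrho$. Hence $\mu_\nu(\Lambda)\le C\varrho^{1-\delta}$ for intervals $\Lambda$ of length $\varrho$. Take $\varrho=(1+|K|)^{-1}$, $t_0\in K$, $w\in L^2(K)$ and $\phi(\lambda)=\int_Kw(t)e^{2\pi i\lambda(t-t_0)}dt$. We have
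\[
\sup_\Lambda|\phi|^2\le2\varrho^{-1}\int_\Lambda\big(|\phi|^2+\varrho^2|\phi'|^2\big)\,d\lambda .
\]
Summing over a partition of $\R$ and using Plancherel's theorem, we get $\int|\phi|^2d\mu_\nu\le C\varrho^{-\delta}\int_K|w|^2$. By \eqref{sob},
\[
\int|\check g_K|_\ell^2\,d\mu\le C(1+|K|)^\delta[g]_K^2 .
\]
So the $\mu$-integral of the first two terms of \eqref{N} is at most $Cj2^{j\delta}[g]^2_{I_j}$. Finally, every subinterval of $I_j$ splits into at most two intervals of length less than $1$ and at most two elements of $\mathcal D_j$ of each length. By the Cauchy--Schwarz inequality, $\sum_i|V_{K_i}|_\ell^2$ is therefore at most $Cj$ times the first two terms of \eqref{N}, for any non-overlapping $K_i\subset I_j$. The same bound holds for $\Var_{I_j,\ell}(V)^2$, and \eqref{av2} follows.
\end{proof}

\subsection{Flows on a Dyadic Interval}

Maps of a torus homotopic to the identity are handled through their lifts. The next lemma is stated on $\T^n$ and will also be used on $\T^{n+1}$.

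\begin{lemma}\label{sewing}
For $\ell\ge1$ there are $c_0,C>0$, depending only on $n$ and $\ell$, with the following property. Let $V$ be a vector field on $\T^n$ with $N=N_{j,\ell+1}(V)\le c_0$. Then its flow $\Phi_K$ across any interval $K\subset I_j$ satisfies
\[
|\Phi_K-\id-V_K|_\ell\le CN^2,\qquad\text{and hence}\qquad|\Phi_K-\id|_\ell\le CN .
\]
\end{lemma}

\begin{proof}
Let $C_1\ge1$ be the constant in \eqref{comp}. For every interval $K\subset I_j$ put
\[
w_K=C_1|V_K|_{\ell+1},\quad E_K=\Phi_K-\id-V_K,\quad e_K=C_1|E_K|_\ell,\quad\lambda_K=\log(1+e_K).
\]
If $K''$ immediately follows $K'$, then
\[
E_{K'\cup K''}=E_{K'}+E_{K''}\circ\Phi_{K'}+(V_{K''}\circ\Phi_{K'}-V_{K''}).
\]
We use primes for the quantities attached to $K'$ and $K''$. If $w'+e'\le1$, then \eqref{comp} gives $e_{K'\cup K''}\le e'+e''+(w'+e')(w''+e'')$, that is,
\[
1+e_{K'\cup K''}\le(1+e')(1+e'')+w'w''+w'e''+w''e' .
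\]
Since $e/(1+e)\le\log(1+e)$ for $e\ge0$, we obtain
\begin{equation}\label{merge}
\lambda_{K'\cup K''}\le\lambda'+\lambda''+w'\lambda''+w''\lambda'+w'w'' .
\end{equation}

Now fix $K$. We shall partition it and then reassemble it in rounds, each of which merges some disjoint pairs of adjacent intervals. Let $L$ be the sum of the $\lambda$'s over the current partition. Let $w_*$ be the maximum of $w$, and $\Sigma$ the sum of $w^2$, over the intervals merged in a given round. By \eqref{merge}, after this round $L$ is replaced by at most
\begin{equation}\label{round}
(1+w_*)L+\Sigma .
\end{equation}

\textit{Initial partition.} Put $\mathsf v=C_1\Var_{I_j,\ell+1}(V)$, so that $\sqrt j\,\mathsf v\le C_1N$. We may assume $\mathsf v>0$. Going through $K$ from left to right, make a cut whenever the value of $w$ on the interval since the previous cut reaches $\mathsf v/\sqrt j$. By the definition of $\mathsf v$, this produces at most $1+j^{3/2}$ cells. On every subinterval of a cell, $w\le2\mathsf v/\sqrt j$. We cut the cells further at the integers. The pieces have length at most $1$, so \eqref{short} and the Cauchy--Schwarz inequality give $L\le CN^2$.

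\textit{First $j$ rounds.} For $i=0,\dots,j-1$, merge two dyadic intervals of length $2^i$ whenever their union is dyadic and is contained in a cell. Over these rounds, the $w_*$ add up to at most $2\sqrt j\,\mathsf v$, and the $\Sigma$ to at most $C_1^2N^2$. Each cell now consists of at most $2j+4$ intervals, so at most $Cj^{5/2}$ intervals remain.

\textit{Remaining rounds.} Merge neighbours in pairs, leaving out at most one interval in each round, until only $K$ is left. In a round which starts with $\mathsf p$ intervals, H\"older's inequality gives $w_*^2\le\Sigma\le\mathsf p^{1/3}\mathsf v^2$. The numbers $\mathsf p$ decrease geometrically. So the $w_*$ add up to at most $Cj^{5/12}\mathsf v\le CN$, and the $\Sigma$ to at most $Cj^{5/6}\mathsf v^2\le CN^2$.

By induction, \eqref{round} gives $L\le Ce^{CN}N^2$ after every round. For $c_0$ small, this bound ensures the condition $w+e\le1$ needed in the next round. At the end $L=\lambda_K$, which proves the lemma.
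\end{proof}

\subsection{Infinite Compositions}

\begin{definition}
A sequence $g_j\in C^m(\T^n,\R^n)$ is admissible if, for large $j$,
\[
g_j=d_j+\rho_{j+1}-\rho_j+e_j,\qquad\sum_j\big(|d_j|_{m+1}^2+|\rho_j|_{m+1}^2+|e_j|_m\big)<\infty,
\]
and, for some $j_0$, the maps $\Psi_j=(\id+d_{j-1})\circ\dots\circ(\id+d_{j_0})$ converge in $C^{m+1}$ to a diffeomorphism.
\end{definition}

\begin{lemma}\label{product}
If $(g_j)$ is admissible and $j_1$ is large, the maps $(\id+g_j)\circ\dots\circ(\id+g_{j_1})$ converge in $C^m$ to a diffeomorphism.
\end{lemma}

\begin{proof}
The maps $A_j=(\id+\rho_j)\circ\Psi_j$ converge in $C^{m+1}$ to a diffeomorphism. For large $j$ they are therefore diffeomorphisms, with inverses bounded in $C^{m+1}$. We have
\[
(\id+g_j)\circ A_j-A_{j+1}=\big[\rho_j+g_j\circ(\id+\rho_j)-d_j-\rho_{j+1}\circ(\id+d_j)\big]\circ\Psi_j .
\]
By \eqref{comp}, the $C^m$ norm of the bracket is at most
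\[
C\big(|d_j|_{m+1}^2+|\rho_j|_{m+1}^2+|\rho_{j+1}|_{m+1}^2+|e_j|_m\big).
\]
Hence $A_{j+1}^{-1}\circ(\id+g_j)\circ A_j=\id+z_j$, with $\sum|z_j|_m<\infty$.

Put $Z_j=(\id+z_{j-1})\circ\dots\circ(\id+z_{j_1})$. As long as $|Z_j-\id|_m\le1$, we have $|Z_{j+1}-Z_j|_m\le C|z_j|_m$. So for $j_1$ large the $Z_j$ converge in $C^m$ to a map close to $\id$, which is a diffeomorphism. The composition in the statement equals $A_{j+1}\circ Z_{j+1}\circ A_{j_1}^{-1}$.
\end{proof}

\begin{lemma}\label{martingale}
Let $c(q,\omega,t)\in\R^n$ satisfy $\langle c\rangle=0$ and $\int_1^\infty|c^t|_r^2\,dt<\infty$. Then, for almost every $\omega\in Q$, the sequence $G_j=\int_{I_j}\check c^{\,t}\,dt$ is admissible.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Sobolev space $H^{m+n+1}(\T^n,\R^n)$, so that $C^{m+n+1}\subset\mathcal H\subset C^{m+1}$. We write $\|G\|^2=\E|G|_{\mathcal H}^2$ and $\kappa_i^2=\int_{I_i}|c^t|_r^2\,dt$. We shall use \eqref{av1} with $\ell=m+n+1$, for which $\ell+n+1=r-1$. It shows that $\|G_i\|\le C\kappa_i$ and that $F_j=\sum_{i<j}G_i$ is a Cauchy sequence for $\|\cdot\|$. Let $F$ be its limit.

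Divide $Q$ into $2^{jn}$ equal cubes, and let $\E_j$ be the conditional expectation with respect to this partition. Put
\[
d_j=\E_{j+1}F-\E_jF,\qquad\rho_j=F_j-\E_jF=\sum_{i<j}(G_i-\E_jG_i)-\sum_{i\ge j}\E_jG_i .
\]
Then $G_j=d_j+\rho_{j+1}-\rho_j$, and $\sum\|d_j\|^2\le\|F\|^2$ by orthogonality.

\textit{Estimate of $\rho_j$.} The derivative $\partial_\omega G_i$ is obtained from $G_i$ by replacing $c$ with $t\,\partial_qc+\partial_\omega c$. So Poincar\'e's inequality on the cubes and \eqref{av1} give
\[
\|G_i-\E_jG_i\|\le C2^{-j}\|\partial_\omega G_i\|\le C2^{i-j}\kappa_i .
\]
We use this for $i<j$.

For $i\ge j$, write $c=\sum_{\iota=1}^n\partial_{q_\iota}c_\iota$ with $c_\iota=\partial_{q_\iota}\Delta_q^{-1}c$. The operator $\partial_{q_\iota}\Delta_q^{-1}$ is a convolution with an integrable kernel, so $|c_\iota^t|_r\le C|c^t|_r$. Let $W_\iota$ and $W'$ be obtained from $G_i$ by replacing $c$ with $t^{-1}c_\iota$ and $t^{-1}\sum_\iota\partial_{\omega_\iota}c_\iota$ respectively. Then
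\[
G_i=\sum_\iota\partial_{\omega_\iota}W_\iota-W',\qquad\|W_\iota\|+\|W'\|\le C2^{-i}\kappa_i .
\]
Let $\chi(\omega)$ be the minimum of $1$ and $2^i$ times the distance from $\omega$ to the boundary of its cube in the $j$-th partition. Integration by parts on each cube gives
\[
\E_jG_i=\E_j\big((1-\chi)G_i\big)-\sum_\iota\E_j\big(W_\iota\,\partial_{\omega_\iota}\chi\big)-\E_j(\chi W').
\]
We have $|\partial_\omega\chi|\le2^i$, and the set $\{\chi<1\}$ occupies a fraction at most $C2^{j-i}$ of each cube. The Cauchy--Schwarz inequality on each cube yields $\|\E_jG_i\|\le C2^{(j-i)/2}\kappa_i$.

Altogether $\|\rho_j\|\le C\sum_i2^{-|i-j|/2}\kappa_i$, which is square summable. Therefore $\sum_j(|d_j|_{m+1}^2+|\rho_j|_{m+1}^2)<\infty$ almost everywhere.

\textit{Convergence of $\Psi_j$.} Let $\varepsilon_0$ be given by Proposition \ref{sobolev} for $\mathcal H$, and fix $j_0$. Define $\psi_{j_0}=0$ and
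\[
\psi_{j+1}=\begin{cases}\psi_j+d_j\circ(\id+\psi_j)&\text{if }|\psi_j|_{\mathcal H}\le\varepsilon_0,\\ \psi_j&\text{otherwise.}\end{cases}
\]
The function $\psi_j$ is constant on each cube of the $j$-th partition. The increment is linear in $d_j$, and $\E_jd_j=0$. So $(\psi_j)$ is a martingale with values in the Hilbert space $\mathcal H$, and
\[
\sup_j\|\psi_j\|^2\le C\sum_{i\ge j_0}\|d_i\|^2 .
\]
It converges almost everywhere to some $\psi_\infty$. By Chebyshev's inequality, the measure of the set where $|\psi_\infty|_{\mathcal H}>\varepsilon_0$ tends to zero as $j_0\to\infty$. Outside this set the second case of the definition never occurs. There $\Psi_j=\id+\psi_j$, and these maps converge in $C^{m+1}$ to the diffeomorphism $\id+\psi_\infty$. So almost every $\omega$ has a suitable $j_0$.
\end{proof}

\subsection{Good Frequencies}

We put
\[
\alpha_j=2^jN_{j,m+3}(\alpha),\qquad\beta_j=N_{j,m+3}(\beta),\qquad M(x,t)=\partial_y^2\check R(x,0,t).
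\]
We call $\omega$ \emph{good} if three conditions hold. The first is
\begin{equation}\label{G1}
\sum_j\big(2^{-j}\alpha_j+\beta_j^2+\alpha_j\beta_j\big)<\infty .
\end{equation}
It implies that the improper integral $S_0^t=\int_t^\infty\alpha^\tau d\tau$ converges in $C^{m+3}$. The other two are
\begin{gather}
\int_1^\infty t\,|S_0^t|_{m+3}^2\,dt+\sum_j4^j\big|S_0^{2^j}\big|_{m+3}^2<\infty,\label{G2}\\
g_j=\int_{I_j}\big(\beta^t+M^t\partial_xS_0^t\big)\,dt\quad\text{is an admissible sequence.}\label{G3}
\end{gather}

\begin{lemma}\label{good}
Almost every $\omega\in Q$ is good. Under the additional hypothesis of Theorem \ref{B}, the frequencies which are not good form a set of Hausdorff dimension at most $n-\gamma$.
\end{lemma}

\begin{proof}
Since $m+n+4\le r$, \eqref{av1} gives $\E\alpha_j^2\le Cj\ba_j^2$ and $\E\beta_j^2\le Cj\bb_j^2$. By \eqref{sharp}, the sum in \eqref{G1} has finite average. By \eqref{av1} and Fatou's lemma,
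\begin{equation}\label{S0}
\E|S_0^t|_{m+3}^2\le C\int_t^\infty\ba^2\,d\tau .
\end{equation}
So the average of the left side of \eqref{G2} is at most $C\int_1^\infty t^2\ba^2<\infty$.

To prove \eqref{G3}, write $M=\langle M\rangle+M_\circ$ and $\Pi^t=\int_1^t\langle M^\tau\rangle\,d\tau$. The matrix $\Pi^t$ depends only on $\omega$, and its $C^r$ norm is at most $Ct$. Since $\partial_tS_0=-\alpha$, integration by parts gives
\[
g_j=\int_{I_j}\check c^{\,t}\,dt+\rho'_{j+1}-\rho'_j+e'_j,
\]
where
\[
c=b+\Pi\,\partial_qa,\qquad\rho'_j=\Pi^{2^j}\partial_xS_0^{2^j},\qquad e'_j=\int_{I_j}M_\circ^t\,\partial_xS_0^t\,dt .
\]
Lemma \ref{martingale} applies to $c$, because $\langle c\rangle=0$ and $|c^t|_r\le C(\bb+t\ba)$. By \eqref{G2}, $\sum|\rho'_j|_{m+1}^2<\infty$. It remains to prove that $\sum|e'_j|_m<\infty$ almost everywhere.

Divide $I_j$ into intervals $K$ of length $L=2^{\lfloor j/2\rfloor}$, with left endpoints $t_K$. Then
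\[
e'_j=\sum_K(M_\circ)_K\,\partial_xS_0^{t_K}-\sum_K\int_KM_\circ^t\,\partial_x\alpha_{[t_K,t]}\,dt .
\]
Since $M_\circ$ has zero mean, \eqref{av1} gives $\E|(M_\circ)_K|_m^2\le CL$. It also gives $\E|\partial_x\alpha_{[t_K,t]}|_m^2\le C\int_K\ba^2$. We now use \eqref{S0}, the Cauchy--Schwarz inequality and $\int_{2^j}^\infty\ba^2\le C4^{-j}$, and find
\[
\E|e'_j|_m\le C\Big(\frac{2^j}{L}\,L^{1/2}+L\Big(\frac{2^j}{L}\Big)^{1/2}\Big)2^{-j}\le C2^{-j/4}.
\]
This is summable, which proves the first assertion.

For the second, let $\mathcal E$ be the Borel set of those $\omega\in Q$ for which $\sum(\alpha_j+\beta_j)=\infty$. Outside $\mathcal E$, \eqref{G1} holds, and the numbers
\[
2^j\sup_{t\in I_j}|S_0^t|_{m+3}\le\sum_{i\ge j}2^{j-i}\alpha_i
\]
are summable. This gives \eqref{G2}, and also \eqref{G3} with $d_j=\rho_j=0$. So every $\omega\notin\mathcal E$ is good.

Suppose that $\dim\mathcal E>n-\gamma$. By Frostman's lemma (Proposition \ref{frostman}), $\mathcal E$ carries a nonzero measure $\mu$ as in Lemma \ref{average}, for some $0<\delta<\gamma$. By \eqref{av2},
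\[
\int(\alpha_j^2+\beta_j^2)\,d\mu\le Cj^32^{j(\delta-\gamma)}.
\]
Then $\sum(\alpha_j+\beta_j)$ is finite $\mu$-almost everywhere, a contradiction.
\end{proof}

\subsection{Homological Equation}

From now on $\omega$ is a fixed good frequency, and constants may depend on it. Let $\Phi_{t,t'}$ be the flow of $\beta$ from time $t$ to time $t'$. Since $\beta_j\to0$, Lemma \ref{sewing} gives, for $j$ large and $[t,t']\subset I_j$,
\begin{equation}\label{flowb}
|\Phi_{t,t'}-\id-\beta_{[t,t']}|_{m+2}\le C\beta_j^2,\qquad|\Phi_{t,t'}-\id|_{m+2}\le C\beta_j .
\end{equation}

\begin{lemma}[\textbf{Homological Equation}]\label{homological}
For $T$ large, the equation
\begin{equation}\label{HE}
\partial_tS+\beta\cdot\partial_xS+\alpha=0 \tag{$HE$}
\end{equation}
has a solution $S=S_0+S_1$ on $\T^n\times J_T$, continuous in $t$ with values in $C^{m+2}$, such that
\[
\sum_j2^j\sup_{t\in I_j}|S_1^t|_{m+2}<\infty .
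\]
In particular, $|S^t|_{m+2}\to0$ and $\int_T^\infty t|S^t|_{m+2}^2\,dt<\infty$.
\end{lemma}

\begin{proof}
For $t\in I_j$ and $t'=2^{j+1}$, put
\[
Y_j^t=\int_t^{t'}\big(\alpha^\tau\circ\Phi_{t,\tau}-\alpha^\tau\big)\,d\tau+\big(S_0^{t'}\circ\Phi_{t,t'}-S_0^{t'}\big).
\]
The integral vanishes if $\alpha_j\beta_j=0$. Otherwise, consider the vector field $(\beta,\lambda\alpha)$ on $\T^{n+1}$, where $\lambda=2^j\beta_j/\alpha_j$. Its norm $N_{j,m+3}$ is at most $2\beta_j$, and its flow moves the last coordinate by $\lambda\int_t^{t'}\alpha^\tau\circ\Phi_{t,\tau}\,d\tau$. By Lemma \ref{sewing}, the $C^{m+2}$ norm of the integral in $Y_j^t$ is at most $C\beta_j^2/\lambda=C2^{-j}\alpha_j\beta_j$. The other term is estimated by \eqref{comp} and \eqref{flowb}. We obtain
\[
y_j:=2^j\sup_{t\in I_j}|Y_j^t|_{m+2}\le C\beta_j\big(\alpha_j+2^j|S_0^{t'}|_{m+3}\big),
\]
and $\sum y_j<\infty$ by \eqref{G1} and \eqref{G2}.

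For $t\in I_j$ we define
\[
S_1^t=Y_j^t+\sum_{i>j}Y_i^{2^i}\circ\Phi_{t,2^i}.
\]
For large indices, composition with a map as in \eqref{flowb} has norm at most $3/2$ on $C^{m+2}$, by \eqref{comp}. Hence the series converges, and $2^j|S_1^t|_{m+2}\le\sum_{i\ge j}(3/4)^{i-j}y_i$, which is summable in $j$. The definitions on $I_j$ and $I_{j+1}$ agree at $t'$, because $Y_j^{t'}=0$. Finally, by construction,
\[
S^t=\int_t^{t'}\alpha^\tau\circ\Phi_{t,\tau}\,d\tau+S^{t'}\circ\Phi_{t,t'}\qquad(t\in I_j).
\]
This is the formula solving \eqref{HE} by characteristics.
\end{proof}

\subsection{$C^k$-asymptotic KAM torus}

For $T$ large, $\partial_xS$ takes its values in $\frac12B$, and we may define on $\T^n\times J_T$
\[
U(x,t)=\partial_y\check R(x,\partial_xS(x,t),t),\qquad V=\beta+U .
\]
By Taylor's formula,
\begin{equation}\label{U}
|U^t|_{m+1}\le C|S^t|_{m+2},\qquad|U^t-M^t\partial_xS^t|_{m+1}\le C|S^t|_{m+2}^2 .
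\end{equation}

\begin{lemma}\label{flow}
There are diffeomorphisms $\Xi_t$ of $\T^n$, $t\in J_T$, such that $\partial_t\Xi_t=V^t\circ\Xi_t$ and $|\Xi_t-\id|_m\to0$.
\end{lemma}

\begin{proof}
Let $\Theta_{t,t'}$ be the flow of $V$, and put $u_j=\int_{I_j}|U^t|_{m+1}\,dt$. By \eqref{U}, $u_j^2\le C\int_{I_j}t|S^t|_{m+2}^2\,dt$, so $\sum u_j^2<\infty$.

For $t\in I_j$ we have $\Theta_{2^j,t}=\Phi_{2^j,t}\circ X_t$, where $X_t$ is the flow, starting at time $2^j$, of
\[
\tilde U^t=(D\Phi_{2^j,t})^{-1}\,U^t\circ\Phi_{2^j,t}.
\]
By \eqref{flowb}, $|\tilde U^t|_{m+1}\le C|U^t|_{m+1}$ and $|\tilde U^t-U^t|_m\le C\beta_j|U^t|_{m+1}$. We apply \eqref{short} to $X_t$, and then \eqref{flowb} and \eqref{comp} to the composition. For large $j$ this gives
\begin{equation}\label{theta}
|\Theta_{2^j,t}-\id-V_{[2^j,t]}|_m\le C(\beta_j+u_j)^2,\qquad|\Theta_{2^j,t}-\id|_m\le C(\beta_j+u_j).
\end{equation}
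By \eqref{U} and Lemma \ref{homological},
\[
\sum_j|V_{I_j}-g_j|_m\le C\int_T^\infty\big(|S_1^t|_{m+2}+|S^t|_{m+2}^2\big)\,dt<\infty .
\]
So $\Theta_{2^j,2^{j+1}}-\id$ differs from $g_j$ by a sequence summable in $C^m$, and it is admissible by \eqref{G3}. Lemma \ref{product} and the second estimate in \eqref{theta} show that $\Theta_{T,t}$ converges in $C^m$ to a diffeomorphism $\Theta_\infty$. We take $\Xi_t=\Theta_{T,t}\circ\Theta_\infty^{-1}$.
\end{proof}

We can now finish the proof. The generating function $\eta\cdot\Xi_t^{-1}(x)+S(x,t)$ defines the symplectic change of variables
\begin{equation}\label{change}
x=\Xi_t(\theta),\qquad y=\partial_xS(x,t)+y',\qquad y'=D\Xi_t(\theta)^{-\top}\eta .
\end{equation}
Its time derivative is $\partial_tS-V\cdot y'$. Adding this to \eqref{K} and using \eqref{HE}, we find the new Hamiltonian
\[
\tilde{\mathcal K}(\theta,\eta,t)=\check R(x,\partial_xS+y',t)-\partial_y\check R(x,\partial_xS,t)\cdot y' .
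\]
It is defined for $\eta\in\frac14B$ and $t$ large. We have $\partial_\eta\tilde{\mathcal K}|_{\eta=0}=0$, and $\partial_\eta^2\tilde{\mathcal K}^t$ is bounded in $C^{m-1}=C^{k+2}$. Moreover, since $R$ vanishes to second order at $p=0$,
\[
|\tilde{\mathcal K}(\cdot,0,t)|_m\le\ba_*(t):=C|S^t|_{m+2}^2+e^{-t},\qquad\int^\infty t\,\ba_*\,dt<\infty .
\]
So Theorem \ref{A} applies, with frequency $0$ and $\sigma=k+\frac12$. It gives a torus $(\id+\tilde u^t,\tilde v^t)$ of $\tilde{\mathcal K}$, with $|\tilde v^t|_k\le C\bar\ba_*(t)$.

Its image under \eqref{change} is a $C^k$-asymptotic KAM torus of $\mathcal K$, because $\Xi_t\to\id$ in $C^m$ and $|v^t|_k\le C(|S^t|_{m+2}+\bar\ba_*(t))$. The function $t\bar\ba_*$ is bounded and $\bar\ba_*$ is integrable, so $\int^\infty t|v^t|_k^2\,dt<\infty$. Thus the conclusion of Theorem \ref{B} holds for every good frequency, and Lemma \ref{good} completes the proof. \qed

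\section{Proof of Corollary \ref{CB}}

By the Cauchy--Schwarz inequality, $\int_t^\infty\mathbf f\le Ct^{-1/2}$. Since $|\dot p|\le C\mathbf f$, every orbit defined for all large $t$ has a limit action $p_\infty$, and
\begin{equation}\label{rate}
|p(t)-p_\infty|\le Ct^{-1/2}.
\end{equation}
If $\mathcal A=\R^n$, the bound on $\dot p$ also shows that every forward orbit stays in a compact set.

\textit{Existence of the tori.} Near a point where $\det\partial_p^2h\ne0$, the map $\partial_ph$ has an inverse $\omega\mapsto p_0(\omega)$ of class $C^{r+1}$. For $\Omega$ and $B$ small, the family $H_\omega(q,p,t)=H(q,p_0(\omega)+p,t)$ satisfies \eqref{HB} with $\ba=\bb=C\mathbf f$, because $\mathbf f$ is bounded and integrable. Condition \eqref{sharp} holds because $\bb_j\le2^{-j}\ba_j$. Countably many such neighbourhoods cover almost all of $\mathcal A$. So Theorem \ref{B} gives a torus for every $p_0$ outside a null set $\mathcal N$.

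\textit{Orbits with limit action $p_0\notin\mathcal N$.} For large $t$, the torus is a graph $p=\Gamma(q,t)$, by Proposition \ref{unique}. Let $(q(t),p(t))$ be an orbit with $p_\infty=p_0$, and put $w(t)=p(t)-\Gamma(q(t),t)$. Applying \eqref{rate} to this orbit and to those on the torus, we get $|w(t)|\le Ct^{-1/2}$. On the other hand, by \eqref{graph},
\[
\dot w=-\big[\partial_qf(q,p,t)-\partial_qf(q,\Gamma,t)\big]-\partial_q\Gamma\,\big[\partial_pH(q,p,t)-\partial_pH(q,\Gamma,t)\big],
\]
so that $|\dot w|\le C(\mathbf f(t)+|v^t|_1)|w|$. The estimate $\int^\infty t|v^t|_1^2\,dt<\infty$ gives $\int_T^t|v^\tau|_1\,d\tau\le C\sqrt{\log t}$. By Gronwall's inequality, for $T$ large and all $t>T$,
\[
|w(T)|\le Ce^{C\sqrt{\log t}}\,|w(t)|\le Ce^{C\sqrt{\log t}}\,t^{-1/2}.
\]
Letting $t\to+\infty$ gives $w(T)=0$, so the orbit lies on the torus.

\textit{Almost every orbit.} Let $\mathcal Z$ be the Borel set of initial conditions at time $1$ whose forward orbit stays in a compact set, and let $O\subset\mathcal A$ be open. By Fatou's lemma and Liouville's theorem,
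\[
\mathrm{Leb}\{z\in\mathcal Z:p_\infty(z)\in O\}\le\liminf_{t\to+\infty}\mathrm{Leb}\{z\in\mathcal Z:p(t,z)\in O\}\le\mathrm{Leb}(O).
\]
Taking $O\supset\mathcal N$ of arbitrarily small measure, we see that $p_\infty(z)\notin\mathcal N$ for almost every $z\in\mathcal Z$. The orbit of such a point lies on an asymptotic KAM torus, and so it is asymptotically quasiperiodic. \qed

\section{Proof of Theorem \ref{C}}

We construct a function $F(q_1,t)$ and take either $-\partial_{q_1}a=F$ or $b=F$. The variable $x=q_1-\omega_1t$ then satisfies $\ddot x=F$ for $H^a_\omega$, and $\dot x=F$ for $H^b_\omega$. A $C^0$-asymptotic KAM torus would provide, for each $\theta\in\R$, a solution with $x(t)\to\theta$, uniformly in $\theta$. For $H^a_\omega$ we would also have $\dot x\to0$.

\subsection{Prescribed frequency}

Take $F=\ba(t)\cos2\pi(q_1-\omega_1t)$. If $x\to0$ and $\dot x\to0$, then $-\dot x(t)\ge\frac12\int_t^\infty\ba$ for large $t$. Since $\int t\ba=\infty$, this contradicts the convergence of $x$. For $H_\omega^b$, take the same $F$ with $\bb$ in place of $\ba$. If $x\to0$, then $\dot x\ge\bb/2$ for large $t$, which is again a contradiction.

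\subsection{All frequencies}

We use waves whose speed sweeps a small window of frequencies during each interval $I_j$. Put $L_j=2^{j-2}$. To an amplitude $\varepsilon_j>0$ we associate the sweep rate
\[
\kappa_j=(\varepsilon_jL_j/\delta)^2\quad\text{for }H^a_\omega,\qquad\kappa_j=j\,\varepsilon_j^2\quad\text{for }H^b_\omega,
\]
where $\delta>0$ is a small absolute constant, chosen below. Let $\varepsilon_j$ be the largest number such that $2^j\kappa_j\le1$ and $\varepsilon_j\le\ba(2^{j+1})$, respectively $\varepsilon_j\le\bb(2^{j+1})$.

By monotonicity, the hypothesis gives $\sum8^j\ba(2^{j+1})^2=\infty$, respectively $\sum j2^j\bb(2^{j+1})^2=\infty$. In both cases $\sum2^j\kappa_j=\infty$. We keep only the indices with $2^j\kappa_j\ge j^{-2}$, and the series still diverges. We can therefore choose closed intervals $\Lambda_j$ of length $\kappa_jL_j$ such that every real number belongs to infinitely many of them.

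Let $\phi_j$ be a quadratic polynomial with $\ddot\phi_j=\kappa_j$, whose derivative maps $[\frac{11}82^j,\frac{13}82^j]$ onto $\Lambda_j$. Let $0\le\chi\le1$ be smooth, supported in $(1,2)$, and equal to $1$ on $[\frac98,\frac{15}8]$. We define
\[
F(q_1,t)=\sum_j\varepsilon_j\,\chi(2^{-j}t)\cos2\pi\big(q_1-\phi_j(t)\big).
\]
The resulting $a$ or $b$ is smooth and dominated as required.

Suppose that a torus exists for some $\omega$, and let $j\to\infty$ along the indices with $\omega_1\in\Lambda_j$. We drop the index from $\varepsilon,\kappa,L,\phi$, and define $t_*$ by $\dot\phi(t_*)=\omega_1$. For $t=t_*+s$ with $|s|\le L$, we have $\chi(2^{-j}t)=1$ and
\[
q_1-\phi(t)=x+\vartheta-\kappa s^2/2,
\]
where $\vartheta$ is a constant depending on $j$. Note that $\kappa L^2\to\infty$.

\textit{The case of $H^a_\omega$.} Take the solution with $x\to-\vartheta$, and put $z(s)=x(t_*+s)+\vartheta$. By the uniform convergence, $\sup_{|s|\le L}|z|=o(1)$. Moreover,
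\[
\ddot z=\varepsilon\operatorname{Re}\big(e^{2\pi iz}e^{-\pi i\kappa s^2}\big),\qquad\varepsilon L\kappa^{-1/2}=\delta .
\]
The Fresnel integrals are bounded. So, for every interval $K$ and Lipschitz function $g$, integration by parts gives
\begin{equation}\label{fresnel}
\Big|\int_Kg(s)e^{-\pi i\kappa s^2}ds\Big|\le C\kappa^{-1/2}\Big(\sup_K|g|+\int_K|g'|\Big).
\end{equation}
Put $Y=L\sup_{|s|\le L}|\dot z|$. By the mean value theorem, $L|\dot z|=o(1)$ at some point. Integrating the equation from that point and using \eqref{fresnel}, we get $Y\le o(1)+C\delta(1+Y)$. For $\delta$ small, this gives $Y\le C\delta+o(1)$. Next,
\[
z(L)-2z(0)+z(-L)=\varepsilon L\operatorname{Re}\int_{-L}^L\Big(1-\frac{|s|}L\Big)e^{2\pi iz}e^{-\pi i\kappa s^2}ds .
\]
By \eqref{fresnel}, replacing $e^{2\pi iz}$ by $1$ changes the right side by at most $C\delta(Y+o(1))$. After this replacement the integral is a Ces\`aro mean of Fresnel integrals, and it equals $\kappa^{-1/2}(e^{-i\pi/4}+o(1))$ because $\kappa L^2\to\infty$. So the right side is $\delta/\sqrt2+O(\delta^2)+o(1)$, with an absolute implied constant. The left side is $o(1)$. For $\delta$ small, this is a contradiction.

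\textit{The case of $H^b_\omega$.} Here $j^{-3}\le2^j\varepsilon^2\le1$, and therefore $j^{-1}\log(\varepsilon L)\to\frac12\log2$. Take any solution. On $[t_1,t_2]=[t_*-L,t_*-1/\varepsilon]$, put
\[
\Delta=\kappa(t_*-t),\qquad y=\varepsilon/\Delta,\qquad\psi=2\pi(q_1-\phi).
\]
The function $y$ is increasing, and $0<y\le1/j$. The equation gives $\dot x=\varepsilon\cos\psi$ and $\dot\psi=2\pi\Delta(1+y\cos\psi)$. A direct computation yields
\[
\frac d{dt}\Big(\frac y{2\pi}\sin\psi-\frac{y^2}{8\pi}\sin2\psi\Big)=\dot x+\frac{\varepsilon^2}{2\Delta}\big(1+O(y)\big)+O(\dot y).
\]
Integrating and using $\varepsilon^2/\kappa=1/j$, we find
\[
x(t_2)-x(t_1)=-\frac{1+O(1/j)}{2j}\log(\varepsilon L)+O(1/j)\longrightarrow-\frac{\log2}4 .
\]
So $x(t)$ does not converge, whichever solution we take. \qed

\appendix
\section{Classes of functions and quoted results}\label{app}

For an integer $\ell$, $|g|_\ell$ is the largest supremum norm of a partial derivative of order at most $\ell$ of a component of $g$. For non-integer $\sigma$, one adds the H\"older seminorm of the derivatives of highest order. For $\sigma\ge1$ we have $|fg|_\sigma\le C|f|_\sigma|g|_\sigma$ and $|g\circ\phi|_\sigma\le C|g|_\sigma$, where the last constant depends on a bound for $|D\phi|_{\sigma-1}$. See \cite{Hor76} or \cite[Appendix A]{Sca22}.

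\begin{proposition}
Let $\ell\ge1$ be an integer. There is $C_1\ge1$ such that, for functions on $\T^n$ with $|u|_\ell\le1$,
\begin{equation}\label{comp}
|g\circ(\id+u)|_\ell\le(1+C_1|u|_\ell)|g|_\ell,\qquad|g\circ(\id+u)-g|_\ell\le C_1|g|_{\ell+1}|u|_\ell .
\end{equation}
If $\int_K|V^t|_{\ell+1}\,dt$ is small enough, the flow $\Phi_K$ of $V$ across $K$ satisfies
\begin{equation}\label{short}
\Big|\Phi_K-\id-\int_KV^t\,dt\Big|_\ell\le C\Big(\int_K|V^t|_{\ell+1}\,dt\Big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
By the chain rule, $\partial^\zeta(g\circ(\id+u))$ is $(\partial^\zeta g)\circ(\id+u)$ plus terms which contain a derivative of $u$ as a factor. This gives the first inequality. The second follows from
\[
g\circ(\id+u)-g=\int_0^1\big(Dg\circ(\id+\lambda u)\big)u\,d\lambda .
\]
For \eqref{short}, use $\Phi_{t_0,t}-\id=\int_{t_0}^tV^\tau\circ\Phi_{t_0,\tau}\,d\tau$. The first inequality and a continuity argument give $|\Phi_{t_0,t}-\id|_\ell\le2\int_K|V^\tau|_\ell\,d\tau$. The second inequality then gives the claim.
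\end{proof}

We use the following three results without proof.

\begin{proposition}[Variational Carleson theorem \cite{OSTTW}]\label{carleson}
There is an absolute constant $C$ such that, for all $w\in L^2(\R)$,
\[
\int_\R\ \sup_{N,\ t_0<\dots<t_N}\Big(\sum_{\iota=1}^N\Big|\int_{t_{\iota-1}}^{t_\iota}w(t)e^{2\pi i\lambda t}dt\Big|^3\Big)^{2/3}d\lambda\le C\int_\R|w|^2\,dt .
\]
\end{proposition}

\begin{proposition}[see \cite{IKT13}]\label{sobolev}
Let $s>n/2+1$ be an integer. There are $\varepsilon_0,C>0$ such that, if $|u|_{H^s(\T^n)}\le\varepsilon_0$, then $\id+u$ is a diffeomorphism of $\T^n$ and $|g\circ(\id+u)|_{H^s}\le C|g|_{H^s}$ for all $g\in H^s(\T^n)$.
\end{proposition}

\begin{proposition}[Frostman's lemma {\cite[Chapter 8]{Mat95}}]\label{frostman}
If a Borel set $\mathcal E\subset\R^n$ has Hausdorff dimension greater than $d>0$, there is a nonzero finite measure, with compact support in $\mathcal E$, which gives mass at most $\varrho^d$ to every ball of radius $\varrho$.
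\end{proposition}

\end{document}
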